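\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\bs}{\backslash}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Trr}{\operatorname{Tr}_{\mathrm{reg}}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
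\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{bmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The cusp contribution to the analytic torsion]{The cusp contribution to the analytic torsion of hyperbolic manifolds of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a hyperbolic manifold of finite volume and dimension $2n+1$ we determine the leading term of the difference between the analytic torsion and the $L^2$-torsion attached to a representation of the isometry group. The result is uniform in the highest weight and needs no assumption on the cusps. For the sequences studied by M\"uller and Pfaff, their error term $O(m^{n(n+1)/2}\log m)$ is replaced by an explicit term of order $m^{(n-1)(n-2)/2}\log m$, followed by a complete asymptotic expansion.
\end{abstract}
\maketitle

\section{Introduction}
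Let $G=\Spin(2n+1,1)$ and $K=\Spin(2n+1)$, $n\ge1$, and let $\Gamma\subset G$ be a torsion free lattice. Then $X=\Gamma\bs\bH^{2n+1}$ is a complete oriented hyperbolic manifold of finite volume. An irreducible finite-dimensional representation $\tau$ of $G$ defines a flat bundle $E_\tau$ over $X$ with a canonical metric. We write $(\tau_1,\dots,\tau_{n+1})$ for the highest weight of $\tau$ and assume throughout that $\tau_{n+1}\ne0$. This means that $\tau$ is not invariant under the Cartan involution.

Let $\Delta_p(\tau)$ be the Laplacian on $E_\tau$-valued $p$-forms. M\"uller and Pfaff \cite{MP} regularize the trace of its heat operator by cutting off the cusps at height $Y$ and discarding a multiple of $\log Y$. They define the analytic torsion by
\begin{equation}\label{deftor}
\log T_X(\tau)=\tfrac12\cM\Bigl[\sum_p(-1)^pp\Trr e^{-t\Delta_p(\tau)}\Bigr],\quad
\cM[\phi]:=\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\phi(t)\,dt .
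\end{equation}
They assume that every cuspidal parabolic subgroup $P$, with unipotent radical $N_P$, satisfies
\begin{equation}\label{neat}
\Gamma\cap P=\Gamma\cap N_P .
\end{equation}
Let $\tau(m)$ have highest weight $(\tau_1+m,\dots,\tau_{n+1}+m)$, where the $\tau_j$ are fixed natural numbers. Their main result \cite[Theorems 1.1, 1.2]{MP} compares $T_X$ with the $L^2$-torsion:
\begin{equation}\label{old}
\log T_X(\tau(m))=\log T^{(2)}_X(\tau(m))+O\bigl(m^{\frac{n(n+1)}2}\log m\bigr).
\end{equation}
The main term has order $m^{n(n+1)/2+1}$. For compact $X$ see \cite{Mu}, \cite{MP1} and \cite{BMZ}. Fedosova \cite{Fe} removed \eqref{neat} and allowed orbifolds, with the same error term. M\"uller and Rochon \cite{MR} carried the asymptotic formula over to the Reidemeister torsion, again with this error term. The only sharper result known to us concerns dimension three. There Pfaff \cite[Theorem 1.2]{Pf} found, under \eqref{neat}, an exact formula for quotients of the torsions of symmetric powers.

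The purpose of this paper is to find the true size of the error in \eqref{old}, for all $X$ and for highest weights which tend to infinity in an arbitrary way. Put
\[
\lambda_k:=|\tau_{k+1}|+n-k,\qquad k=0,\dots,n .
\]
Let $\sigma_k$ be the representation of $M=\Spin(2n)$ whose highest weight plus the half-sum of the positive roots is $\lambda^{(k)}:=(\lambda_0,\dots,\widehat{\lambda_k},\dots,\lambda_n)$. Let $\fP$ be a set of representatives of the cusps and let $\kappa=\#\fP$. For $P\in\fP$ let $F_P\subset M$ be the finite group of rotational parts of $\Gamma\cap P$. Define
\[
\beta_X(\tau):=\sum_{k=0}^n(-1)^k\lambda_k\sum_{P\in\fP}\dim V_{\sigma_k}^{F_P},\qquad
B(\tau):=\frac{\dim\tau}{\lambda_0^2\cdots\lambda_{n-2}^2\,\lambda_{n-1}} .
\]
Our main result is the following.

\begin{thrm}\label{main}
Let $X$ be any complete oriented hyperbolic manifold of finite volume and dimension $2n+1$. Uniformly for all $\tau$ with $|\tau_{n+1}|>n$ we have
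\begin{equation}\label{maineq}
\log T_X(\tau)=\log T^{(2)}_X(\tau)-\beta_X(\tau)\log\lambda_{n-1}+O(B(\tau)).
\end{equation}
If $n=1$, this holds for all $\tau$ with $\tau_{n+1}\neq0$. If $n\ge2$ and $0<|\tau_{n+1}|\le n$, it holds with $B(\tau)+B'(\tau)$ in place of $B(\tau)$, where
\[
B'(\tau):=\dim\tau\cdot(\lambda_0\cdots\lambda_{n-1})^{-2\lambda_n/n}\cdot
\begin{cases}1,&\lambda_n<n,\\ \log\lambda_0,&\lambda_n=n.\end{cases}
\]
One always has $\beta_X(\tau)=O(B(\tau))$. Under \eqref{neat},
\begin{equation}\label{betaint}
\beta_X(\tau)=(-1)^{n-1}\kappa\,\frac{(2n)!}{\pi}\dim\tau\int_0^\infty\frac{u^2\,du}{\prod_{j=0}^n(u^2+\lambda_j^2)},
\qquad |\beta_X(\tau)|\asymp\kappa B(\tau).
\end{equation}
\end{thrm}

The error term $O(B(\tau))$ cannot be improved in general. Indeed, multiplying the height functions by $c>0$ changes $\log T_X(\tau)$ by $-\beta_X(\tau)\log c$. So under \eqref{neat} the error is of the same size as the ambiguity in the definition of the torsion. Since $|\log T_X^{(2)}(\tau)|\asymp\lambda_0\dim\tau$, the theorem has the following consequence, with no restriction on the direction of the weight.

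\begin{cor}\label{ratio}
For every $X$, and uniformly for all $\tau$ with $\tau_{n+1}\ne0$,
\[
\frac{\log T_X(\tau)}{\log T^{(2)}_X(\tau)}=1+O\bigl(\lambda_0^{-1-1/n}\log\lambda_0\bigr).
\]
\end{cor}

Along rays there is a complete expansion.

\begin{thrm}\label{rays}
Let $\Lambda,\Lambda'$ be highest weights with $\Lambda'_{n+1}\neq0$, and let $\tau(m)$ have highest weight $\Lambda+m\Lambda'$. Let $D+2n-1$ be the degree of the polynomial $\dim\tau(m)$. For every $X$ there are periodic functions $a_j(m)$ such that, as $m\to\infty$,
\[
\log T_X(\tau(m))-\log T^{(2)}_X(\tau(m))+\beta_X(\tau(m))\log m\sim\sum_{j\le D}a_j(m)\,m^j .
\]
For $\Lambda'=(1,\dots,1)$ one has $D=(n-1)(n-2)/2$. If in addition \eqref{neat} holds, then
\[
\log T_X(\tau(m))=\log T^{(2)}_X(\tau(m))-\kappa\,\frac{(2n)!}{2}\binom{1/2}{n}\frac{\dim\tau(m)}{m^{2n-1}}\log m+O\bigl(m^{\frac{(n-1)(n-2)}2}\bigr).
\]
\end{thrm}

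Thus \eqref{old} improves by a factor $m^{2n-1}$, and no more. For example, let $n=2$, assume \eqref{neat}, and take the weights $(m,m,m)$. Then the difference of the two logarithms is $2\kappa\log m+O(1)$, whereas \eqref{old} gives $O(m^3\log m)$. For $n=1$ and symmetric powers, the last formula can also be read off from \cite{Pf}.

We do not know whether $B'(\tau)$ can be omitted for $n\ge2$. The case $\tau_{n+1}=0$, in which there is no spectral gap, and the case of orbifolds are not treated here.

We now describe the method. As in \cite{MP}, we use the virtual heat kernels of Bunke and Olbrich \cite{BO} and separate the identity, hyperbolic and parabolic contributions. In \cite{MP} and \cite{Fe} the last one is split further, by means of Hoffmann's Fourier transform of weighted orbital integrals \cite{Ho}, and the pieces are estimated one by one. We compute it as a whole. Poisson summation in the cusp reduces it to the scattering phase of an ordinary differential operator. The eigenfunctions of this operator are Jacquet's Whittaker functions (see \cite[Chapter 15]{Wa}), and its scattering matrix is a quotient of two Harish-Chandra $C$-functions. This leads to an exact formula for $\log T_X(\tau)$, Theorem \ref{exact}. Its cusp term is an alternating sum over the permutations of $\lambda_0,\dots,\lambda_n$, and the gain over \eqref{old} comes from this antisymmetry.

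Section \ref{secprel} contains the notation. In section \ref{sectr} we expand the regularized trace, and in section \ref{secwh} we study the Whittaker functions. The parabolic contribution is computed in section \ref{secpar} and estimated in section \ref{secest}. Sections \ref{sechyp} and \ref{secl2} deal with the hyperbolic contribution and the $L^2$-torsion. The theorems are proved in section \ref{secproof}.

\section{Preliminaries}\label{secprel}
Implied constants depend only on $X$ and its height functions. The exceptions are sections \ref{sectr} and \ref{secwh}, where a $K$-type and a test function are fixed as well.

\subsection{}
Let $G=NAK$ be the Iwasawa decomposition. We write the elements of $N$ and $A$ as $n(x)$, $x\in\R^{2n}$, and $a_y$, $y>0$, so that $n(x)a_y$ maps the base point $o$ to the point $(x,y)$ of the upper half-space. We realize $K$ in the Clifford algebra with orthonormal generators $e_0,\dots,e_{2n}$, $e_j^2=-1$. Then $M$ is the stabilizer of $e_0$. Let $M_1=\Spin(2n-1)$ be the stabilizer of $e_1$ in $M$. The element $w=-e_0e_1$ represents the non-trivial element $w_0$ of the restricted Weyl group and commutes with $M_1$.

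For each $P\in\fP$ we fix an element of $G$ which conjugates $P$ to $MAN$. This determines the height $y$ on the cusp; in \cite{MP} the element is taken in $K$. Then $\Gamma\cap P$ becomes a Bieberbach group $\Gamma_P\subset NM$. Let $L_P\subset\R^{2n}$ be its lattice $\Gamma_P\cap N$ and $F_P$ its image in $M$. For $l\in F_P$ choose $n(v_l)l\in\Gamma_P$. As $\Gamma_P$ acts freely, $l$ fixes a non-zero vector, so it is conjugate in $M$ to an element of $M_1$. Fix $Y_0\ge1$ such that the horoballs of height $>Y_0$ are pairwise disjoint. For $Y\ge Y_0$ let $X(Y)$ be the complement of the cusps above height $Y$.

\subsection{}
We label irreducible representations $\nu$ of $K$, $\sigma$ of $M$ and $\mu$ of $M_1$ by their highest weight plus the half-sum of the positive roots:
\[
a_1>\dots>a_n>0,\qquad b_1>\dots>b_{n-1}>|b_n|,\qquad\mu_1>\dots>\mu_{n-1}>0 .
\]
Let $\bL=\Z$ or $\bL=\frac12+\Z$ according as $-1\in M_1$ acts by $1$ or by $-1$. Then $b_j\in\bL$ and $a_j,\mu_j\in\bL+\frac12$. Restrictions are multiplicity free, and
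\begin{equation}\label{branch}
\sigma\subset\nu\iff a_1>b_1>\dots>a_n>|b_n|,\qquad
\mu\subset\sigma\iff b_1>\mu_1>\dots>\mu_{n-1}>|b_n| .
\end{equation}
The representation $w_0\sigma$ is obtained by changing the sign of $b_n$. Put $c(\sigma)=|b|^2-\sum_{j=1}^nj^2$. The Casimir element $\Omega$ acts on the principal series with parameters $\sigma,z$ by $z^2+c(\sigma)$, and $\tau(\Omega)=\lambda_k^2+c(\sigma_k)$ for every $k$. Weyl's dimension formula gives
\begin{equation}\label{dims}
\dim\tau=C_n\prod_{i<j}(\lambda_i^2-\lambda_j^2),\qquad
(-1)^k\dim\sigma_k=\frac{(2n)!}{2}\,\frac{\dim\tau}{\prod_{j\ne k}(\lambda_k^2-\lambda_j^2)} .
\end{equation}

\subsection{}
Let $b_n>0$. Put $m_\nu(\sigma)=\epsilon_1\cdots\epsilon_n$ if $\nu$ has label $b+\epsilon/2$ with $\epsilon\in\{\pm1\}^n$, and $m_\nu(\sigma)=0$ otherwise. Let $\mathfrak p$ be the isotropy representation of $K$. By \cite[Proposition 2.1 and the proof of Proposition 8.2]{MP} we have, in the representation rings of $M$ and $K$,
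\begin{equation}\label{virt}
\sum_\nu m_\nu(\sigma)\,\nu|_M=\sigma+w_0\sigma,\qquad
\sum_p(-1)^pp\,\Lambda^p\mathfrak p^*\otimes\tau=\sum_{k=0}^n(-1)^{k+1}\sum_\nu m_\nu(\sigma_k)\,\nu .
\end{equation}

\subsection{}\label{chars}
Let $l\in M_1$ act on $\R^{2n}$ with the eigenvalue $1$ of multiplicity $2n_0\ge2$, the eigenvalue $-1$ of multiplicity $2n_\pi$, and eigenvalues $e^{i\theta}$, $0<\theta<\pi$, of multiplicity $n_\theta$. Let $(\theta_p,d_p)$, $p=1,\dots,n$, be the list
\[
(0,0),(0,2),\dots,(0,2n_0-2);\quad(\pi,0),(\pi,2),\dots,(\pi,2n_\pi-2);\quad(\theta,0),(\theta,1),\dots,(\theta,n_\theta-1),
\]
with one block of the last kind for each $\theta$. Put $\phi_p(x)=\frac12\bigl(x^{d_p}e^{i\theta_px}+(-x)^{d_p}e^{-i\theta_px}\bigr)$. Then
\begin{equation}\label{char}
\tr\sigma(l)=\chi(b):=c_l\det\bigl(\phi_p(b_j)\bigr)_{p,j},
\end{equation}
where $c_l$ depends only on $l$ and $\bL$, and $c_l=0$ if $n_\pi>0$ and $\bL\neq\Z$. Indeed, one rotation angle of $l$ is zero, so Weyl's character formula reduces to a determinant of cosines divided by a Vandermonde determinant in the cosines of the angles. Formula \eqref{char} is its limit when angles coincide.

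We use \eqref{char} to define $\chi$ on all of $\bL^n$. It is alternating, and even in each variable. We write $b[j\to x]$ for $b$ with the entry $b_j$ replaced by $x$. Since $\phi_1=1$, a determinant with two equal columns gives
\begin{equation}\label{euler}
\sum_j\chi(b[j\to x])=\chi(b),\qquad\sum_k(-1)^k\chi(\lambda^{(k)})=0 .
\end{equation}

\section{The regularized trace}\label{sectr}
For $\nu\in\hat K$ let $A_\nu$ be the self-adjoint operator induced by $-\Omega$ on the bundle associated to $\nu$. By a test function we mean either $f(x)=e^{-tx}$, $t>0$, or $f(x)=\hat\omega(\sqrt{x+c})$. Here $c\in\R$, $\omega\in C_c^\infty(\R)$ is real and even, and $\hat\omega(u)=\int\omega(s)e^{ius}ds$. We put $f_\sigma(u)=f(u^2-c(\sigma))$.

On $\bH^{2n+1}$ the operator $f(A_\nu)$ has a smooth kernel $\Phi(g^{-1}g')$ with $\Phi(kgk')=\nu(k)\Phi(g)\nu(k')$. In the first case $\Phi$ and its derivatives decay faster than any exponential of $d(o,go)$; see \cite[Section 4]{MP}. In the second case, if $\omega$ is supported in $[-R,R]$, then $\Phi(g)=0$ for $d(o,go)>R$ by finite propagation speed. Put $h=\tr\Phi$. On $X$ the pointwise trace of $f(A_\nu)$ is $\sum_{\gamma\in\Gamma}h(g^{-1}\gamma g)$. By definition, its integral over $X(Y)$ is
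\[
\alpha(f)\log Y+\Trr f(A_\nu)+o(1),\qquad Y\to\infty .
\]

The identity contributes $I(f)=\vol(X)h(1)$, where by the Plancherel theorem
\begin{equation}\label{ident}
h(1)=\frac{n!}{2\pi^{n+1}(2n)!}\sum_{\sigma\subset\nu}\dim\sigma\int_\R f_\sigma(u)\prod_{j=1}^n(u^2+b_j^2)\,du .
\end{equation}
A hyperbolic element $\gamma$ has a length $\ell(\gamma)$, a holonomy $m_\gamma\in M$ and an underlying primitive element $\gamma_0$. The sum over these elements is absolutely integrable over $X$. Its integral is
\begin{equation}\label{hyp}
\begin{split}
H(f)&=\sum_{\sigma\subset\nu}\sum_{[\gamma]}\frac{\ell(\gamma_0)}{2\pi}L(\gamma,\sigma)\int_\R f_\sigma(u)e^{-iu\ell(\gamma)}du,\\
L(\gamma,\sigma)&=\frac{\overline{\tr\sigma(m_\gamma)}\,e^{-n\ell(\gamma)}}{\det(1-e^{-\ell(\gamma)}m_\gamma|\R^{2n})},
\end{split}
\end{equation}
see \cite[Section 6]{MP}. These two computations do not involve \eqref{neat}.

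If $l\in M$ fixes a unit vector $\xi$, put
\[
\varphi_l(y)=\int_{\R^{2n}}h(n(x)l)e^{iy\xi\cdot x}dx,\qquad
J_l=\lim_{\varepsilon\to0}\Bigl(\int_\varepsilon^\infty\varphi_l(y)\frac{dy}y+\varphi_l(0)\log\varepsilon\Bigr).
\]
The fixed space of $l$ has even dimension, so the centralizer of $l$ is transitive on its unit sphere. Hence $\varphi_l$ is an even Schwartz function which depends only on the conjugacy class of $l$. Let $L_P^*=\{\xi:\xi\cdot L_P\subset2\pi\Z\}$. For $l\in F_P$ consider the Epstein zeta function
\[
\zeta_{P,l}(s)=\sum_{0\ne\xi\in L_P^*,\ l\xi=\xi}e^{i\xi\cdot v_l}|\xi|^{-s}.
\]
It is meromorphic on $\mathbb C$ and $\zeta_{P,l}(0)=-1$.

\begin{prop}\label{geom}
We have $\alpha(f)=\sum_P|F_P|^{-1}\sum_{l\in F_P}\varphi_l(0)$ and
\[
\Trr f(A_\nu)=I(f)+H(f)+U(f),\qquad
U(f):=\sum_{P\in\fP}\frac1{|F_P|}\sum_{l\in F_P}\bigl(\zeta_{P,l}'(0)\varphi_l(0)-J_l\bigr).
\]
\end{prop}
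\begin{proof}
For $g=n(x)a_y$ and $\gamma=n(v)l$ we have $g^{-1}\gamma g=n((v+lx-x)/y)\,l$. Apply Poisson summation to $v\in v_l+L_P$ and integrate over $x$. Only frequencies fixed by $l$ survive, and we get
\begin{equation}\label{poisson}
\Sigma(y):=\int_{\Gamma_P\bs\R^{2n}}\sum_{\gamma\in\Gamma_P}h(g^{-1}\gamma g)\frac{dx}{y^{2n}}
=\frac1{|F_P|}\sum_{l\in F_P}\ \sum_{\xi\in L_P^*,\ l\xi=\xi}e^{i\xi\cdot v_l}\varphi_l(y|\xi|).
\end{equation}
The element $\gamma=1$ contributes $cy^{-2n}$ with a constant $c$. The remaining terms decay rapidly as $y\to0$, even in absolute value, because $\Gamma_P$ acts freely and cocompactly on $\R^{2n}$. As $y\to\infty$, $\Sigma(y)$ tends rapidly to $\alpha_P:=|F_P|^{-1}\sum_l\varphi_l(0)$.

Each parabolic element of $\Gamma$ fixes exactly one cuspidal point. So the parabolic elements contribute, for each $P$, the integral of $\sum_{1\ne\gamma\in\Gamma_P}h(g^{-1}\gamma g)$ over $\Gamma_P\bs\{y\le Y\}$ with the other horoballs of height $>Y$ removed. The removed set lies in $\{y\le Y_0\}$ and decreases to the empty set. Up to $o(1)$ the contribution is therefore $\int_0^Y(\Sigma(y)-cy^{-2n})\,dy/y$.

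Splitting the integrals at $y=1$ shows that the constant term of this expression as $Y\to\infty$ is the constant term at $s=0$ of the continuation of
\[
\int_0^\infty(\Sigma(y)-\alpha_P)y^{s-1}dy=\frac1{|F_P|}\sum_l\zeta_{P,l}(s)\int_0^\infty\varphi_l(y)y^{s-1}dy,\qquad\Re s>2n .
\]
The last integral is $\varphi_l(0)/s+J_l+O(s)$.
\end{proof}

\section{Whittaker functions}\label{secwh}
In this section we compute $J_l$ for $l\in M_1$. We abbreviate $\Gamma(z+b)\Gamma(z-b)$ to $\Gamma(z\pm b)$. For $x\in\R^{2n}$ and $x'\in\R^{2n-1}=\langle e_2,\dots,e_{2n}\rangle$ put
\[
k(x)=\frac{1+e_0x}{\sqrt{1+|x|^2}},\qquad k'(x')=\frac{1+e_1x'}{\sqrt{1+|x'|^2}},\qquad
p_z(x)=(1+|x|^2)^{-n-z}\nu(k(x))^{-1}.
\]
For a suitable choice of the sign of $e_0$ we have $n(x)\in\bar Na_{1+|x|^2}k(x)$. So $p_z$ is the restriction to $N$ of the Poisson kernel $\bar na_yk\mapsto y^{-n-z}\nu(k)^{-1}$.

We need three known formulas. The first two are the $C$-functions of $\Spin(2n+1,1)$ and $\Spin(2n,1)$, due to Eguchi, Koizumi and Mamiuda \cite[Theorem 8.2]{EKM} and recalled in \cite[Section 6]{MP}. On the subspaces $V_\sigma\subset V_\nu$ and $V_\mu\subset V_\sigma$, respectively, one has for $\Re z>0$
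\begin{align}
\int_{\R^{2n}}p_z(x)\,dx&=c_{\nu,\sigma}(z):=\pi^n\prod_{j=1}^n\frac{\Gamma(z\pm b_j)}{\Gamma(z+\frac12\pm a_j)},\label{c1}\\
\int_{\R^{2n-1}}\frac{\sigma(k'(x'))^{-1}dx'}{(1+|x'|^2)^{n+z}}&=\mathrm{const}\cdot4^{-z}\,\Gamma(2z+1)\,\frac{\prod_{j=1}^{n-1}\Gamma(z+\frac12\pm\mu_j)}{\prod_{j=1}^n\Gamma(z+1\pm b_j)} .\label{c2}
\end{align}
The factor $\pi^n$ is found by letting $z\to+\infty$, and \eqref{c2} is valid for $\Re z>-\frac12$. The function $c_{\nu,\sigma}$ is rational, with zeros and poles in $\bL$, and $|c_{\nu,\sigma}(iu)|^{-2}=\pi^{-2n}\prod_j(u^2+b_j^2)$. The third formula is the Fourier inversion formula for vector bundles \cite[Theorem 1.1]{Ca}. Written on the open cell of $K/M$, it gives
\begin{equation}\label{inv}
\Phi(n(x'))=\frac1{2\pi}\sum_{\sigma\subset\nu}\int_0^\infty f_\sigma(u)\int_{\R^{2n}}p_{iu}(x)\pr_\sigma p_{iu}(x+x')^*\,dx\,\frac{du}{|c_{\nu,\sigma}(iu)|^2}
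\end{equation}
for $x'\in\R^{2n}$, where $\pr_\sigma$ is the projection onto $V_\sigma$. At $x'=0$ this is \eqref{ident}.

Let $\hat p_z(\xi)=\int p_z(x)e^{-i\xi\cdot x}dx$. Since $p_z$ is a symbol in $x$, this is entire in $z$ for $\xi\ne0$ and decays rapidly as $\xi\to\infty$. Define
\[
W(z,r):=c_{\nu,\sigma}(z)^{-1}e^{-zr}\,\hat p_z(e^re_1)|_{V_\sigma}\colon V_\sigma\to V_\nu .
\]
This map commutes with $M_1$. The function $e^{nr}W$ is the restriction to $A$ of a Jacquet integral, that is, of an integral of translates of the Poisson kernel against $e^{-ix_1}$. That integral is an eigenfunction of $\Omega$ with eigenvalue $z^2+c(\sigma)$. In Iwasawa coordinates this means
\begin{equation}\label{ode}
\partial_r^2W=\Bigl(z^2+e^{2r}+e^rZ+\sum_{\sigma'\subset\nu}(c(\sigma)-c(\sigma'))\pr_{\sigma'}\Bigr)W
\end{equation}
with a constant Hermitian matrix $Z$. For $\mu\subset\sigma\subset\nu$ put
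\[
\Xi_{\nu,\sigma,\mu}(z):=\frac{\prod_{j=1}^n\Gamma(z+a_j+\frac12)\prod_{j=1}^{n-1}\Gamma(z+\mu_j+\frac12)}{\prod_{j=1}^n\Gamma(z+|b_j|)\Gamma(z+|b_j|+1)} .
\]

\begin{lem}\label{scat}
For $|\Re z|\le\frac18$, $r\le0$ and some $q$ we have
\[
W(z,r)=e^{-zr}+e^{zr}S(z)+O\bigl((1+|z|)^qe^{r/4}\bigr),
\]
and this may be differentiated in $r$. The map $S(z)\colon V_\sigma\to V_{w_0\sigma}$ is holomorphic in the strip. On $V_\mu$ it is a constant multiple of
\[
4^{-z}\,\frac{\Xi_{\nu,\sigma,\mu}(z)}{\Xi_{\nu,\sigma,\mu}(-z)}\,\nu(w).
\]
If $b_n=0$, then $S(0)=-1$.
\end{lem}
\begin{proof}
Let $q_z(x)=|x|^{-2n-2z}\nu(-e_0x/|x|)$. In the strip,
\[
p_z-q_z1_{|x|>1}=O\bigl((1+|z|)(1+|x|)^{-2n-3/4}\bigr).
\]
So the Fourier transform of this difference is H\"older continuous with exponent $\frac12$. For $\Re z<0$ the Fourier transform of $q_z1_{|x|>1}$ at $ye_1$ equals
\[
y^{2z}\hat q_z(e_1)-\int_{|x|<1}q_z\,dx-\int_{|x|<1}q_z(e^{-iyx_1}-1)\,dx .
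\]
The second term is the continuation of $\int_{|x|>1}q_z\,dx$. The third is holomorphic and $O(y)$ in the whole strip. By analytic continuation we obtain, on $V_\sigma$,
\[
\hat p_z(ye_1)=c_{\nu,\sigma}(z)+y^{2z}\hat q_z(e_1)+O((1+|z|)y^{1/2}).
\]
As $1/c_{\nu,\sigma}$ is holomorphic and of polynomial growth in the strip, the expansion follows with $S=\hat q_z(e_1)/c_{\nu,\sigma}(z)$.

To compute $\hat q_z(e_1)$ let $-\frac18\le\Re z<0$ and write $x=x_1(e_1+x')$. Then $-e_0x/|x|=w\cdot\sgn(x_1)k'(x')^{-1}$. Hence on $V_\mu$ the operator $\hat q_z(e_1)$ is the product of $\nu(w)$, of \eqref{c2}, and of
\[
\int_\R|x_1|^{-1-2z}\,\sigma(\sgn x_1)\,e^{-ix_1}dx_1=\mathrm{const}\cdot\Gamma(-2z)\cos\pi(z-b_1).
\]
Put $s(z)=\sin\pi(z-b_1)$. We have $\Gamma(-2z)\Gamma(2z+1)\cos\pi(z-b_1)=\mathrm{const}/s(z)$. Therefore the scalar factor of $S(z)$ is a constant times
\[
\frac{4^{-z}}{s(z)}\,\frac{\prod_j\Gamma(z+\frac12\pm a_j)\prod_j\Gamma(z+\frac12\pm\mu_j)}{\prod_j\Gamma(z\pm b_j)\Gamma(z+1\pm b_j)} .
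\]
Apply the reflection formula to the gamma functions which contain $-a_j$, $-\mu_j$ or $-|b_j|$. There are $2n-1$ of them in the numerator and $2n$ in the denominator, so all factors $s(z)$ cancel. This gives the stated formula.

By \eqref{ode} the second derivative of the remainder obeys a bound of the same form as the remainder, hence so does the first. Finally, if $b_n=0$, then $c_{\nu,\sigma}$ has a pole at $0$. Thus $W(0,r)=0$ and $S(0)=-1$.
\end{proof}

\begin{prop}\label{weighted}
Let $l\in M_1$, and let $\delta_\sigma=1$ if $b_n=0$ and $\delta_\sigma=0$ otherwise. Then
\begin{align}
\varphi_l(e^r)&=\frac1{2\pi}\sum_{\sigma\subset\nu}\int_0^\infty f_\sigma(u)\tr\bigl(\sigma(l)W(iu,r)^*W(iu,r)\bigr)du,\label{spec}\\
\varphi_l(0)&=\frac1{2\pi}\sum_{\sigma\subset\nu}\tr\sigma(l)\int_\R f_\sigma(u)\,du,\label{phi0}\\
J_l&=\varphi_l(0)\log2-\sum_{\mu\subset\sigma\subset\nu}\tr\mu(l)\Bigl(\frac1{2\pi}\int_\R f_\sigma(u)\Re\frac{\Xi_{\nu,\sigma,\mu}'}{\Xi_{\nu,\sigma,\mu}}(iu)\,du+\frac{\delta_\sigma}4f_\sigma(0)\Bigr).\label{Jl}
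\end{align}
\end{prop}
\begin{proof}
Formula \eqref{spec} is the Fourier transform of \eqref{inv}. Write $W_u=W(iu,\cdot)$. By \eqref{ode},
\[
(u^2-v^2)\int_{-R}^\infty W_v^*W_u\,dr=\bigl(W_v^*\,\partial_rW_u-\partial_rW_v^*\,W_u\bigr)\big|_{r=-R} .
\]
Insert Lemma \ref{scat}. Taking $v=u$ shows that $S(iu)$ is unitary. Now let $v\to u>0$; the remainder can be differentiated in $u$ by Cauchy's estimate. On $V_\mu$ we get the Maass--Selberg relation
\[
\int_{-R}^\infty W_u^*W_u\,dr=2R-S^{-1}S'(iu)+\delta_\sigma\frac{\Im\bigl(e^{2iuR}\,\overline{S(iu)}\bigr)}u+o(1).
\]
Here we have used that $S$ is a scalar on $V_\mu$ if $b_n=0$, and that $V_\sigma\perp V_{w_0\sigma}$ otherwise. The derivative of the $o(1)$ term with respect to $R$ is $O((1+u)^qe^{-R/4})$ by Lemma \ref{scat}. So the term itself satisfies this bound, uniformly in $u>0$.

We may therefore integrate against $f_\sigma(u)\,du/2\pi$ over $(0,\infty)$. By Dirichlet's integral the oscillating term tends to $\frac14\delta_\sigma f_\sigma(0)S(0)$. Moreover $S^{-1}S'(iu)=-2\log2+2\Re(\Xi'/\Xi)(iu)$. Since $\int_{-R}^\infty\varphi_l(e^r)dr=R\varphi_l(0)+J_l+o(1)$, we obtain \eqref{phi0} and \eqref{Jl}.
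\end{proof}

\section{The parabolic contribution}\label{secpar}
By Kuga's formula $\Delta_p(\tau)=-\Omega+\tau(\Omega)$ and \eqref{virt},
\begin{equation}\label{K}
\sum_p(-1)^pp\Trr e^{-t\Delta_p(\tau)}=\sum_{k=0}^n(-1)^{k+1}e^{-t\tau(\Omega)}\sum_\nu m_\nu(\sigma_k)\Trr e^{-tA_\nu}.
\end{equation}
Proposition \ref{geom} writes this as $I(t,\tau)+H(t,\tau)+U(t,\tau)$. Our goal is to compute $\cM[U]$. Let $x_0\in\{0,\frac12\}$ be the smallest non-negative element of $\bL$ and put
\[
\cG(z):=\log\Gamma(z+x_0)+\log\Gamma(z+1-x_0),\qquad
\Theta(u,v,x):=\log\frac{\sqrt{u^2+v^2-x^2}+u}{v+|x|} .
\]
Sums over $x$ run over $\bL$. A prime indicates that the two extreme terms are counted with weight $\frac12$.

\begin{lem}\label{comb}
Let $l\in M_1$, let $\sigma$ have label $b$ with $b_n>0$, and let $z>0$. For $\sigma'$ with label $b'$ put $z'=\sqrt{z^2+|b|^2-|b'|^2}$. Then
\[
\sum_\nu m_\nu(\sigma)\sum_{\mu\subset\sigma'\subset\nu}\tr\mu(l)\log\Xi_{\nu,\sigma',\mu}(z')
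=-\cG(z)\chi(b)+\sum_{j=1}^n\sum_{|x|<b_j}\chi(b[j\to x])\,\Theta(b_j,z,x).
\]
Here the factors of $\Xi$ which do not depend on $\nu$ contribute only for $\sigma'\in\{\sigma,w_0\sigma\}$.
\end{lem}
\begin{proof}
The last statement follows from \eqref{virt}. By continuity we may assume that $l$ is regular in $M_1$, with angles $0,\theta_2,\dots,\theta_n$. Then $\phi_p(x)=\cos\theta_px$. Put
\[
\sg_z(x)=\log\Gamma(z+x+\tfrac12),\qquad\tilde\sg(x)=\sg_z(x+\tfrac12)+\sg_z(x-\tfrac12).
\]
We treat the three groups of factors of $\Xi$ in turn.

The denominator contributes $-2\chi(b)\sum_j\tilde\sg(b_j)$.

The factors containing $\mu$ contribute $2\sum_{\mu\subset\sigma}\tr\mu(l)\sum_j\sg_z(\mu_j)$. Let $\nabla\phi(x)=\phi(x+\frac12)-\phi(x-\frac12)$. By Weyl's formula, $\tr\mu(l)$ is a constant times $\det(\nabla\phi_p(\mu_j))_{p\ge2}$. Let $T\phi(x)=\sum\sg_z(y)\nabla\phi(y)$, summed over $y\in\bL+\frac12$ with $0<y<x$. Summing row by row over $b_{j+1}<\mu_j<b_j$ we get
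\[
\sum_{\mu\subset\sigma}\tr\mu(l)\prod_j(1+\varepsilon\sg_z(\mu_j))=c_l\det\bigl((\phi_p+\varepsilon T\phi_p)(b_j)\bigr)_{1\le p,j\le n}.
\]
The constant is identified by taking $\varepsilon=0$. Summation by parts gives, for even $\phi$,
\[
2T\phi(b_j)=\tilde\sg(b_j)\phi(b_j)-\sideset{}{'}\sum_{|x|\le b_j}\phi(x)\log(z+|x|)-\cG(z)\phi(x_0).
\]
Differentiate at $\varepsilon=0$ and use \eqref{euler}. The contribution is then
\[
\chi(b)\sum_j\tilde\sg(b_j)-\sum_j\sideset{}{'}\sum_{|x|\le b_j}\chi(b[j\to x])\log(z+|x|)-\cG(z)\chi(b).
\]

The factors containing $a$ contribute $\sum_\nu m_\nu(\sigma)\sum_{\sigma'}[\nu:\sigma']\chi(b')\sum_j\sg_{z'}(a_j)$. By \eqref{branch} we have $[\nu:\sigma']=\det(1_{a_i>|b'_p|})_{i,p}$. This determinant vanishes if $a=b+\epsilon/2$ is not a label, so we may sum over all $\epsilon\in\{\pm1\}^n$. Fix $j$ and carry out the sum row by row. The rows $i\ne j$ become $1_{|b'_p|=b_i}$. Since $\sg_{z'}(b_j+\frac12)-\sg_{z'}(b_j-\frac12)=\log(z'+b_j)$, row $j$ becomes
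\[
1_{|b'_p|<b_j}\log(z'+b_j)+1_{|b'_p|=b_j}\,\sg_{z'}(b_j+\tfrac12).
\]
So only those $b'$ occur which agree with some $b[j\to x]$, $|x|\le b_j$, up to order and signs. For them $z'=\sqrt{z^2+b_j^2-x^2}$, and the two signs of $b'_n$ correspond to the two signs of $x$. Using $2\sg_z(b_j+\frac12)=\tilde\sg(b_j)+\log(z+b_j)$, we find the contribution
\[
\chi(b)\sum_j\tilde\sg(b_j)+\sum_j\sideset{}{'}\sum_{|x|\le b_j}\chi(b[j\to x])\log\Bigl(\sqrt{z^2+b_j^2-x^2}+b_j\Bigr).
\]
Adding the three contributions and noting that $\Theta(u,v,\pm u)=0$ proves the lemma.
\end{proof}

For $l$ conjugate into $M_1$ define $\beta(l):=\sum_k(-1)^k\lambda_k\chi(\lambda^{(k)})$ and
\begin{equation}\label{defC}
\cC(l):=\sum_{k=0}^n(-1)^k\Bigl(-\cG(\lambda_k)\chi(\lambda^{(k)})+\sum_{i\ne k}\sum_{|x|<\lambda_i}\chi(\lambda^{(k)}[i\to x])\,\Theta(\lambda_i,\lambda_k,x)\Bigr),
\end{equation}
where $[i\to x]$ now replaces the entry $\lambda_i$. Note that $\beta_X(\tau)=\sum_P|F_P|^{-1}\sum_{l\in F_P}\beta(l)$.

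\begin{prop}\label{parab}
The function $U(t,\tau)$ decays exponentially as $t\to\infty$, $\cM[U]$ is defined, and
\[
\tfrac12\cM[U]=\sum_{P\in\fP}\frac1{|F_P|}\sum_{l\in F_P}\Bigl(\bigl(\zeta'_{P,l}(0)-\log2\bigr)\beta(l)+\tfrac12\cC(l)\Bigr).
\]
\end{prop}
\begin{proof}
Insert Proposition \ref{weighted} into \eqref{K}. If $m_\nu(\sigma_k)\ne0$ and $\sigma'\subset\nu$, the test function becomes $e^{-t(u^2+z'^2)}$, where $z'=\sqrt{|\lambda|^2-|b'|^2}\ge\lambda_k$. This gives the decay. By \eqref{virt}, all terms which do not depend on $\nu$ cancel unless $\sigma'\in\{\sigma_k,w_0\sigma_k\}$. In particular the terms with $\delta_{\sigma'}$ drop out.

Let $\psi=\Gamma'/\Gamma$. For $z>0$ and $0<a\in\bL$ we claim that
\begin{equation}\label{mellin}
\cM\Bigl[\frac{e^{-tz^2}}{\sqrt{4\pi t}}\Bigr]=-z,\qquad
\cM\Bigl[\frac1{2\pi}\int_\R e^{-t(u^2+z^2)}\psi(a+iu)\,du\Bigr]=-\log\Gamma(z+a)+C_\bL ,
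\end{equation}
with $C_\bL$ independent of $z$ and $a$. The first formula is elementary. The second left hand side is $\zeta'(0)$, where $\zeta(s)=\frac1{2\pi}\int_\R\psi(a+iu)(u^2+z^2)^{-s}du$. By Stirling's expansion, $\zeta$ continues meromorphically and is regular at $0$. From $\partial_z\zeta(s)=-2sz\zeta(s+1)$ and the residue theorem we get $\partial_z\zeta'(0)=-\psi(z+a)$. Passing from $a$ to $a+1$ adds $1/(a+iu)$ to $\psi$, and this adds $-\log(z+a)$ to $\zeta'(0)$ by \cite[Lemma 10.5]{MP}. This proves \eqref{mellin}.

By the first formula, the terms $\varphi_l(0)$ in \eqref{K} add up to a function with $\cM=2\beta(l)$. By the second formula and Lemma \ref{comb}, the terms with $\Xi$ give $\cC(l)$ plus a multiple of $C_\bL\sum_k(-1)^k\chi(\lambda^{(k)})$. This sum vanishes by \eqref{euler}.
\end{proof}

\section{Estimation of the parabolic contribution}\label{secest}
Fix $l\in M_1$ and $\bL$ with $c_l\neq0$. For a function $f$ of $t=(t_0,\dots,t_n)$ let
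\[
\Alt f=\sum_{\varpi\in S_{n+1}}\sgn(\varpi)f(\lambda_{\varpi(0)},\dots,\lambda_{\varpi(n)}).
\]
Put $\Psi_p(u,v)=\sum_{|x|<u}\phi_p(x)\Theta(u,v,x)$. Expanding the determinants in \eqref{defC} gives
\begin{equation}\label{alt}
\cC(l)=-c_l\Alt\Bigl(\cG(t_0)\prod_{p=1}^n\phi_p(t_p)\Bigr)+c_l\sum_{p=1}^n\Alt\Bigl(\Psi_p(t_p,t_0)\prod_{p'\ne p}\phi_{p'}(t_{p'})\Bigr).
\end{equation}

For a positive function $\mathsf w$ let $\cS(\mathsf w)$ be the space of smooth functions $f$ of variables $t_j\ge\frac14$ such that $\prod_j(t_j\partial_j)^{\alpha_j}f=O_\alpha(\mathsf w)$ for all $\alpha$. We call $f>0$ moderate if $f\in\cS(f)$. Sums, products and real powers of moderate functions are moderate. If $f$ is moderate, then $\log(1+f)\in\cS(f)$. If $\mathsf w$ and $\mathsf w'$ are moderate, then $\cS(\mathsf w+\mathsf w')=\cS(\mathsf w)+\cS(\mathsf w')$.

\begin{lem}\label{symb}
On positive $u,v\in\bL$, the function $\Psi_1$ agrees with an element of $\cS(u+v)$. For $p\ge2$ the function $\Psi_p$ agrees there with
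\[
f_1(u)+f_2(v)+e^{i\theta_pu}f_+(u,v)+e^{-i\theta_pu}f_-(u,v),\qquad f_\pm\in\cS(u^{d_p}v),
\]
for some functions $f_1,f_2$.
\end{lem}
\begin{proof}
Let $\eta$ be a smooth even function which is $1$ on $[-\frac13,\frac13]$ and is supported in $(-\frac23,\frac23)$. For $u\in\bL$ we have $\Psi_p=\Psi'+\Psi''$, where
\begin{equation}\label{split}
\begin{split}
\Psi'&=\sum_{x\in\bL}\eta(x/u)\phi_p(x)\Theta(u,v,x),\\
\Psi''&=2\sum_{j\in\Z,\ 1\le j<u}\bigl(1-\eta(1-j/u)\bigr)\phi_p(u-j)\Theta(u,v,u-j).
\end{split}
\end{equation}
Both sums have $O(u)$ terms and are smooth functions of real $u,v\ge\frac14$. In $\Psi''$ we write $x=u-j$ and differentiate with $j$ fixed. In both sums $\varrho=\sqrt{u^2-x^2}$ is then moderate, uniformly in the summation index, and so is $|x|$ if $x\neq0$. For $x\ne0$ we have
\begin{equation}\label{theta}
\Theta(u,v,x)-\Theta(u,0,x)=\log(1+f)-\log\Bigl(1+\frac v{|x|}\Bigr),\qquad
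f=\frac{v^2}{(\sqrt{v^2+\varrho^2}+\varrho)(\varrho+u)} .
\end{equation}
The function $f$ is moderate and $f\le v/u$. So \eqref{theta} lies in $\cS(v/|x|)$.

In $\Psi''$ we have $x\asymp u$. Hence $\Psi''(u,v)-\Psi''(u,0)$ is of the form $e^{i\theta_pu}f_++e^{-i\theta_pu}f_-$ with $f_\pm\in\cS(u^{d_p}v)$. For $p=1$ we also have $\Psi''(u,0)\in\cS(u)$. It remains to treat $\Psi'$.

If $\theta_p=0$ and $d_p\ge2$, then \eqref{theta} gives $\Psi'(u,v)-\Psi'(u,0)\in\cS(u^{d_p}v)$.

If $p=1$, write $\Theta=\log(1+f)+\log\frac{\varrho+u}{v+|x|}$. The last term lies between $-v/u$ and $\log\frac{2u}{|x|+1/4}$, and its derivatives of positive order with respect to $u\partial_u$, $v\partial_v$ are bounded. Summing over $x$ gives $\Psi'\in\cS(u+v)$.

Finally let $\theta_p\neq0$. The function $\eta(x/u)x^{d_p}\log(\sqrt{u^2+v^2-x^2}+u)$ is smooth in $x$, and each $x$-derivative gains a factor $u^{-1}$. By Poisson summation its sum against $e^{\pm i\theta_px}$ lies in $\cS(u^{-q}v)$ for every $q$. The same argument applies to the $u$-derivative of $\sum_x\eta(x/u)\phi_p(x)\log(v+|x|)$, because only $|x|\ge u/3$ occurs in it. Integrating from $u$ to $\infty$, we see that this sum is a function of $v$ plus an element of $\bigcap_q\cS(u^{-q}v)$. This intersection is contained in $e^{i\theta_pu}\cS(u^{d_p}v)$.
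\end{proof}

\begin{lem}\label{altest}
Let $|\delta|\le\frac12$. Let $\theta'_p=\pm\theta_p$, with $\theta'_p=\pi$ if $\theta_p=\pi$. For $f\in\cS(t_0^{1+\delta}\prod_pt_p^{d_p})$ we have
\[
\Alt\bigl(e^{i\sum_p\theta'_pt_p}f\bigr)=O\bigl(B(\tau)\lambda_{n-1}^\delta\bigr).
\]
The constant depends on $f$ only through finitely many of its seminorms.
\end{lem}
\begin{proof}
Consider two groups of variables: $t_0,\dots,t_{n_0}$, and the $t_p$ with $\theta_p=\pi$. The exponential is invariant under permutations within the groups, and we first antisymmetrize $f$ under these. In the coordinates $\log t_p$ the result vanishes on the hyperplanes $t_p=t_{p'}$, for $p\neq p'$ in the same group. On a ball of fixed radius we divide successively by those linear forms $\log t_p-\log t_{p'}$ which are small at the centre, using Hadamard's lemma. It follows that our sum is bounded by a constant times the maximum of
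\begin{equation}\label{mon}
t_0^{1+\delta}\prod_pt_p^{d_p}\prod_{\substack{p<p'\\ \text{in the same group}}}\frac{|t_p-t_{p'}|}{t_p+t_{p'}}
\end{equation}
over all permutations $t$ of $\lambda$.

For a set $S=\{y_0>\dots>y_s\}$ of positive elements of $\bL$ put $V(S)=\prod_{i<j}(y_i^2-y_j^2)$. If $s\ge1$, put $D(S)=y_0^2\cdots y_{s-2}^2y_{s-1}^{1-\delta}$. Let $S_1=\{t_0,\dots,t_{n_0}\}$ and let $S_2$ consist of the remaining $t_p$. The exponents in the first group are $0,1+\delta,2,4,\dots,2n_0-2$. By rearrangement, the factors of \eqref{mon} belonging to $S_1$ are $O(V(S_1)/D(S_1))$.

For distinct positive $y,y'\in\bL$ we have
\[
|y^2-y'^2|\ge\max(y,y')\ge1,\qquad|y^2-y'^2|\ge\max(y,y')^2\frac{|y-y'|}{y+y'} .
\]
A monomial with exponents $0,1,2,\dots$ is at most the product of $\max(y,y')$ over all pairs of its variables. One with exponents $0,2,4,\dots$ is at most the square of this product. Hence the factors of \eqref{mon} belonging to $S_2$ are at most $V(S_2)$.

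Let $y'>y''$ be the two smallest elements of $S_1$. Adjoining an element $y$ to a set $S\supset S_1$ multiplies $D(S)$ by at most $\max(y,y')^2$. On the other hand
\[
|y^2-y'^2|\,|y^2-y''^2|\ge\tfrac12\max(y,y')^2 .
\]
This is clear for $y>y'$. For $y<y'$ the left side is at least $y'(y'-y)(y+y'')$, and the last two factors are at least $1$ and have sum at least $y'$. Adjoining the elements of $S_2$ one at a time, we conclude that
\[
\frac{V(S_1)V(S_2)}{D(S_1)}\le C\,\frac{V(S_1\cup S_2)}{D(S_1\cup S_2)} .
\]
By \eqref{dims} the right side is a constant times $B(\tau)\lambda_{n-1}^\delta$.
\end{proof}

\begin{prop}\label{parest}
We have $\beta(l)=O(B(\tau))$ and $\cC(l)=-2\beta(l)\log\lambda_{n-1}+O(B(\tau))$.
\end{prop}
\begin{proof}
Recall that the angle $\pi$ occurs only if $\bL=\Z$, where $e^{-i\pi t}=e^{i\pi t}$. Since $\beta(l)=c_l\Alt(t_0\prod_p\phi_p(t_p))$, the first claim is Lemma \ref{altest} with $\delta=0$.

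Next insert Lemma \ref{symb} into the last sum in \eqref{alt}. For $p\ge2$ the functions $f_1$ and $f_2$ do not contribute. Indeed $\phi_1=1$, so the corresponding products are independent of two of the variables. The terms with $f_\pm$ are $O(B(\tau))$ by Lemma \ref{altest}. For $p=1$ write $\cS(t_0+t_1)=\cS(t_0)+\cS(t_1)$ and interchange $t_0$ and $t_1$ in the second summand. Then Lemma \ref{altest} applies again.

Finally $\cG(t)-2t\log t\in\cS(t)$ by Stirling's formula. Using $1+|\log y|\le2(y^{1/2}+y^{-1/2})$ we get
\[
\cG(t)-2t\log\lambda_{n-1}\in\lambda_{n-1}^{-1/2}\cS(t^{3/2})+\lambda_{n-1}^{1/2}\cS(t^{1/2}),
\]
with seminorms bounded independently of $\lambda_{n-1}$. Lemma \ref{altest} with $\delta=\pm\frac12$ shows that the first term in \eqref{alt} is $-2\beta(l)\log\lambda_{n-1}+O(B(\tau))$.
\end{proof}

\section{The hyperbolic contribution}\label{sechyp}
Let $\sigma$ have label $b$ with $b_n>0$. Put $Q(\sigma)=\dim\sigma\prod_jb_j^2$ and
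\[
\cH_\sigma(\omega)=\sum_{[\gamma]}\ell(\gamma_0)\bigl(L(\gamma,\sigma)+L(\gamma,w_0\sigma)\bigr)\omega(\ell(\gamma)).
\]
By \eqref{hyp} and \eqref{virt},
\begin{equation}\label{Ht}
H(t,\tau)=\sum_k(-1)^{k+1}e^{-t\lambda_k^2}\,\cH_{\sigma_k}\Bigl(\frac{e^{-s^2/4t}}{\sqrt{4\pi t}}\Bigr).
\end{equation}
The number of classes with $\ell(\gamma)\le R$ is $O(e^{2nR})$ by \cite[Proposition 5.4]{GW}. In particular there is a shortest length $\ell_0>0$, and $L(\gamma,\sigma)=O(\dim\sigma\,e^{-n\ell(\gamma)})$. This will suffice if $\lambda_n>n$. For the remaining weights we need cancellation among the geodesics.

\begin{lem}\label{wave}
There is $q=q(n)$ such that for all $R\ge1$ and all real even $\omega\in C_c^\infty([-R,R])$
\[
|\cH_\sigma(\omega)|\le C\,R\,Q(\sigma)\|\omega\|,\qquad\|\omega\|:=\sup_u(1+|u|)^q|\hat\omega(u)| .
\]
\end{lem}
\begin{proof}
Let $f(x)=\hat\omega(\sqrt{x+c(\sigma)})$. By Proposition \ref{geom},
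\[
\cH_\sigma(\omega)=\sum_\nu m_\nu(\sigma)\bigl(\Trr f(A_\nu)-I(f)-U(f)\bigr).
\]
Fix one of the at most $2^n$ types $\nu$ which occur. It is a summand of the tensor product of the spin representation with the $K$-type of label $b$. By Parthasarathy's formula, the square of the corresponding twisted Dirac operator restricts to $A_\nu+c(\sigma)$; see \cite[Chapter 1]{BO}. So $A_\nu+c(\sigma)\ge0$, both on $X$ and on $\bH^{2n+1}$.

Let $\sigma'\subset\nu$ and put $k_j=b_j-|b'_j|$. These are non-negative integers, and they determine $\sigma'$ up to $w_0$. We have
\[
c(\sigma)-c(\sigma')\ge\tfrac12\sum_jk_j,\qquad\dim\sigma'\le\dim\sigma\prod_j(1+k_j)^n,
\]
and $\prod_j(u^2+b_j'^2)\le C(1+u^2)^n\prod_jb_j^2$. Moreover $\Re(\Xi'/\Xi)(iu)=O(\log(2+b_1+|u|))$. For large $q$ it follows from \eqref{ident}, \eqref{phi0} and \eqref{Jl} that
\begin{equation}\label{loc}
|h(1)|+|\alpha(f)|+|U(f)|\le CQ(\sigma)\|\omega\| .
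\end{equation}

It remains to bound the regularized trace. Fix an even $\omega_1\in C_c^\infty([-1,1])$ with $\hat\omega_1\ge0$ on $\R$ and $\hat\omega_1\ge1$ on $[-1,1]$. Let $\hat\omega_0$ be the convolution of $\hat\omega_1$ with $u\mapsto\sup_{|v|\le1}|\hat\omega(u+v)|$. Then $\omega_0\in C_c^\infty([-1,1])$, $|\hat\omega|\le\hat\omega_0$ and $\|\omega_0\|\le C\|\omega\|$. We mark the objects attached to $\omega_0$ with a superscript $0$. By \eqref{loc}, $h^0(1)\le CQ(\sigma)\|\omega\|$.

Let $Y=Y_0e^R$. Above height $Y$ only $\Gamma_P$ contributes to the kernel of $f(A_\nu)$ on the diagonal. So \eqref{poisson} gives
\[
|\Trr f(A_\nu)|\le\int_{X(Y)}|\tr f(A_\nu)(x,x)|\,dx+|\alpha(f)|\log Y+\sum_P\sum_{0\ne\xi\in L_P^*}\int_Y^\infty\varphi_1^0(y|\xi|)\frac{dy}y .
\]
Here we have used that $|\varphi_l|\le\varphi_1^0$, which follows from \eqref{spec}. The operators $f^0(A_\nu)\pm f(A_\nu)$ are non-negative, and $|h^0(g)|\le h^0(1)$. Therefore
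\[
|\tr f(A_\nu)(x,x)|\le\tr f^0(A_\nu)(x,x)\le h^0(1)\,\#\{\gamma\in\Gamma:d(x,\gamma x)\le1\}.
\]
The number on the right is $O(y^{2n})$ in the cusps, so the first integral is $O(Rh^0(1))$. The number of $\xi\ne0$ in $L_P^*$ with $|\xi|\le y$ is $O(y^{2n})$. Hence the last sum is at most a constant times $\int_{\R^{2n}}\varphi_1^0(|\xi|)\,d\xi=(2\pi)^{2n}h^0(1)$.
\end{proof}

Choose smooth even functions $\eta_j\ge0$, $j\ge1$, whose sum is $1$ for $|s|\ge\ell_0$. We take $\eta_j$ supported in $\max(\ell_0/2,j-2)\le|s|\le j+1$, with derivatives bounded uniformly in $j$. For $\lambda\in\frac12\Z$, $\lambda>0$, put
\[
\cZ(\sigma,\lambda):=\sum_{j\ge1}\cH_\sigma\bigl(\eta_j(s)\,e^{-\lambda|s|}/|s|\bigr).
\]
For $\lambda>n$ this is the absolutely convergent series
\[
\sum_{[\gamma]}\frac{\ell(\gamma_0)}{\ell(\gamma)}\bigl(L(\gamma,\sigma)+L(\gamma,w_0\sigma)\bigr)e^{-\lambda\ell(\gamma)} .
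\]

\begin{prop}\label{hypest}
The series $\cZ(\sigma,\lambda)$ converges, $H(t,\tau)$ decays exponentially as $t\to\infty$, and
\[
\cM[H]=\sum_k(-1)^{k+1}\cZ(\sigma_k,\lambda_k).
\]
If $\lambda_n>n$, then $\cM[H]=O(B(\tau)e^{-\ell_0\lambda_n/2})$. If $\lambda_n\le n$, then $\cM[H]=O(B(\tau)+B'(\tau))$.
\end{prop}
\begin{proof}
Lemma \ref{wave} and the count of the geodesics give, for real even $\omega$,
\begin{equation}\label{two}
|\cH_\sigma(\eta_j\omega)|\le Cj\min\bigl(\dim\sigma\,e^{nj},Q(\sigma)\bigr)\,\|\omega\|_{C^q(\operatorname{supp}\eta_j)} .
\end{equation}
This proves the convergence of $\cZ$. For the Gaussian in \eqref{Ht}, the sum of \eqref{two} over $j$ is polynomially bounded as $t\to\infty$ and is $O(e^{-c/t})$ as $t\to0$. Thus $H(t,\tau)$ decays exponentially, and $\cM[H]=\int_0^\infty H(t,\tau)\,dt/t$ can be computed term by term. The formula for $\cM[H]$ follows from
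\[
\int_0^\infty e^{-t\lambda^2}\frac{e^{-s^2/4t}}{\sqrt{4\pi t}}\frac{dt}t=\frac{e^{-\lambda|s|}}{|s|} .
\]

Suppose that $\lambda_k>n$, so that $\lambda_k\ge n+\frac12$. Then $\cZ(\sigma_k,\lambda_k)=O(\dim\sigma_k\,e^{-\ell_0\lambda_k})$. Distinguishing whether $\lambda_j\ge2\lambda_k$ or not, one finds $|\lambda_j^2-\lambda_k^2|\ge\lambda_j^2/(4\lambda_k)$ for $j\ne k$. By \eqref{dims} this implies $\dim\sigma_k\le C\lambda_k^{n+2}B(\tau)$. Hence $\cZ(\sigma_k,\lambda_k)=O(B(\tau)e^{-\ell_0\lambda_k/2})$.

Suppose that $\lambda_k\le n$ and put $\Pi=\lambda_0\cdots\lambda_{n-1}$. By \eqref{dims} we have $\dim\sigma_k\asymp\Pi^{-2}\dim\tau$ and $Q(\sigma_k)\asymp\dim\tau$. So \eqref{two} gives
\[
|\cZ(\sigma_k,\lambda_k)|\le C\dim\tau\sum_{j\ge1}\min(\Pi^{-2}e^{nj},1)\,e^{-\lambda_kj}.
\]
Split the sum at $e^{nj}=\Pi^2$. It is $O(\Pi^{-2\lambda_k/n})$ if $\lambda_k<n$, and $O(\Pi^{-2}\log\lambda_0)$ if $\lambda_k=n$. As $\lambda_k\ge\lambda_n$, both cases give $O(B'(\tau))$.
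\end{proof}

\section{$L^2$-torsion}\label{secl2}
By \cite[Section 9]{MP} we have $\frac12\cM[I]=\log T^{(2)}_X(\tau)$. Inserting \eqref{ident} and \eqref{dims} into \cite[Proposition 9.2]{MP} gives
\begin{equation}\label{l2}
\log T^{(2)}_X(\tau)=(-1)^n\frac{n!}{2\pi^n}\vol(X)\dim\tau\sum_{k=0}^n\int_0^{\lambda_k}\prod_{j\ne k}\frac{z^2-\lambda_j^2}{\lambda_k^2-\lambda_j^2}\,dz .
\end{equation}
The next lemma is a quantitative form of the positivity argument of Bergeron and Venkatesh \cite[Section 5]{BV}.

\begin{lem}\label{l2size}
We have $(-1)^n\log T^{(2)}_X(\tau)\asymp\lambda_0\dim\tau$.
\end{lem}
\begin{proof}
For $k<n$ let $R_k$ be the polynomial of degree at most $n$ which is $1$ at $\lambda_0^2,\dots,\lambda_k^2$ and $0$ at $\lambda_{k+1}^2,\dots,\lambda_n^2$. The sum in \eqref{l2} equals
\[
\lambda_n+\sum_{k<n}\int_{\lambda_{k+1}}^{\lambda_k}R_k(z^2)\,dz .
\]
By Rolle's theorem $R_k'$ has a zero in each of the $n-1$ intervals $(\lambda_{j+1}^2,\lambda_j^2)$, $j\ne k$, and so it has no other zeros. Thus $R_k(z^2)$ increases from $0$ to $1$ on $[\lambda_{k+1},\lambda_k]$. All norms on the polynomials of degree at most $2n$ are equivalent. Hence the mean value of $R_k(z^2)$ on this interval lies in $[c,1]$, with $c>0$ depending only on $n$.
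\end{proof}

\section{Proof of the main results}\label{secproof}
Combining \eqref{K} with Propositions \ref{parab} and \ref{hypest}, we see that \eqref{deftor} makes sense without \eqref{neat}, and we obtain the following exact formula.

\begin{thrm}\label{exact}
For every $X$ and every $\tau$ with $\tau_{n+1}\ne0$,
\begin{align*}
\log T_X(\tau)=\log T_X^{(2)}(\tau)&+\frac12\sum_{k=0}^n(-1)^{k+1}\cZ(\sigma_k,\lambda_k)\\
&+\sum_{P\in\fP}\frac1{|F_P|}\sum_{l\in F_P}\Bigl(\bigl(\zeta'_{P,l}(0)-\log2\bigr)\beta(l)+\frac12\cC(l)\Bigr).
\end{align*}
\end{thrm}

\begin{bmrk}
Let $n=1$ and $(\lambda_0,\lambda_1)=(m+1,m)$ with $m\in\mathbb N$, and put $z_x=\sqrt{(m+1)^2+m^2-x^2}$. Then \eqref{defC} simplifies to
\[
\cC(1)=\sum_{|x|<m}\log(z_x+m)-\sum_{|x|<m+1}\log(z_x+m+1).
\]
So $e^{\cC(1)/2}$ is the constant $c(m)$ of Pfaff \cite[Theorem 1.1]{Pf}, who obtained it from Hoffmann's formula.
\end{bmrk}

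\begin{proof}[Proof of Theorem \ref{main}]
The estimates for $\log T_X(\tau)$ and $\beta_X(\tau)$ follow from Theorem \ref{exact} and Propositions \ref{parest} and \ref{hypest}. For $n=1$ we have $B(\tau)=\dim\tau/\lambda_0$, and $B'(\tau)\le B(\tau)$ for both $\lambda_1=\frac12$ and $\lambda_1=1$. So \eqref{maineq} then holds for all $\tau$.

Assume \eqref{neat}. Then $\beta_X(\tau)=\kappa\sum_k(-1)^k\lambda_k\dim\sigma_k$. By \eqref{dims} this is $\frac12(2n)!\,\kappa\dim\tau$ times the divided difference of $\sqrt x$ at $\lambda_0^2,\dots,\lambda_n^2$. The identity
\[
\sqrt x=\frac2\pi\int_0^\infty\Bigl(1-\frac{u^2}{u^2+x}\Bigr)du
\]
gives the formula in \eqref{betaint}. The integral in \eqref{betaint} is at most $(\lambda_0\cdots\lambda_{n-2})^{-2}\int_0^\infty(u^2+\lambda_{n-1}^2)^{-1}du$. Restricting it to $[\lambda_{n-1}/2,\lambda_{n-1}]$ gives a lower bound of the same order.
\end{proof}

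\begin{proof}[Proof of Corollary \ref{ratio}]
We have $B(\tau)\le\dim\tau/\lambda_0$. Since $\lambda_n\ge\frac12$, we also have $B'(\tau)=O(\lambda_0^{-1/n}\log\lambda_0\dim\tau)$. Now apply Theorem \ref{main} and Lemma \ref{l2size}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rays}]
For large $m$ each $\lambda_k$ is a linear function of $m$ with positive slope. So the hyperbolic term is exponentially small by Proposition \ref{hypest}. Since $F_P$ is finite, all angles $\theta_p$ are rational multiples of $\pi$. We restrict $m$ to a residue class on which $\bL$ and all the numbers $e^{i\theta_p\lambda_k}$ are constant. Then $\beta(l)$ and $\phi_p(\lambda_k)$ are polynomials in $m$.

By Stirling's series, $\cG(\lambda_k)-2\lambda_k\log m$ has an asymptotic expansion in integral powers of $m$. The function $\Theta$ is homogeneous of degree $0$, and it is smooth for $v>0$, $0\le x\le u$. Put $u=\lambda_i$, $v=\lambda_k$ in \eqref{split} and divide the summation ranges into arithmetic progressions on which the exponentials are constant. Then $\Psi_p(\lambda_i,\lambda_k)$ becomes a finite sum of expressions $m^{d_p}\sum_{j\ge0}f(j/m,1/m)$, where $f$ is smooth on $[0,\infty)\times[0,\varepsilon]$ and has compact support. By the Euler--Maclaurin formula, these also have expansions in integral powers of $m$.

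It follows from \eqref{alt} that $\cC(l)+2\beta(l)\log m$ has such an expansion, and Theorem \ref{exact} yields the expansion of the torsion. Since $B(\tau(m))\asymp m^D$, Theorem \ref{main} shows that no power above $m^D$ occurs.

For $\Lambda'=(1,\dots,1)$ the degree of $\dim\tau(m)$ is $n(n+1)/2$ by \eqref{dims}, so $D=(n-1)(n-2)/2$. In this case $\lambda_k=m+O(1)$. By the mean value theorem for divided differences, the divided difference of $\sqrt x$ at the points $\lambda_k^2$ is $\binom{1/2}{n}m^{1-2n}(1+O(1/m))$. Inserting this into \eqref{maineq} gives the last formula of the theorem.
\end{proof}

\end{document}
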